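\documentclass[amsmath,amssymb,prx,notitlepage,showkeys]{revtex4-1}

\newcommand{\rd}{{\mathrm d}}
\newcommand{\re}{{\mathrm e}}
\newcommand{\ri}{{\mathrm i}}
\newcommand{\lF}{\langle\!\langle}
\newcommand{\rF}{\rangle\!\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eff}{{\rm eff}}
\begin{document}

\title{Exact Floquet states of a driven Bose-Hubbard chain\\
from polynomially many propagations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An iterative algorithm is proven to deliver exact many-body Floquet states, up to exponentially small errors, in a regime where the quasienergy spectrum is folded many times. It applies to a periodically forced Bose-Hubbard chain with $N$ particles on $N$ sites. Although the energy spectrum of this system has a width of order $N^2$, the driving frequency only has to exceed a constant multiple of $N$. The interaction energy is capped at a fraction of the photon energy, which turns the desired state into an extremal eigenvector. We show that the low-lying states of the capped chain reproduce exact Floquet states of the original one, for any hopping strength and driving amplitude, unless the frequency falls into a set of exponentially small measure. The number of one-cycle propagations is then governed by an excitation gap instead of the quasienergy spacing; for a driving-induced Mott insulator at frequencies of order $N$ it is $O(N^{3/2})$. If the gap is not smaller than an inverse power of $N$ during the turn-on of the drive, pseudoadiabatic following is proven for turn-on times ranging from polynomial to exponential in $N$.
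\end{abstract}

\keywords{Floquet states, Bose-Hubbard model, Lanczos iteration, adiabatic following}

\maketitle

\section{Introduction}
\label{S_1}

Shaking an optical lattice alters the tunneling of the atoms it holds, and can turn a superfluid into a Mott insulator~\cite{EWH,Zenesini}. Effects of this kind are now widely exploited~\cite{Eckardt}, and are usually explained with the ground state of an approximate effective Hamiltonian. The actual stationary states of a driven system, however, are its Floquet states. Once the width of the energy spectrum exceeds the photon energy $\hbar\omega$, their quasienergies are folded on top of each other, and it is no longer clear that any of them resembles the effective ground state~\cite{HKK}.

Kr\"uger and Holthaus have approached this problem with a power iteration which needs nothing but propagation over single driving cycles~\cite{KH}. They followed the ground state of a Bose-Hubbard chain into the driving-induced Mott regime, and found numerically that the resulting state is populated by a turn-on which is neither too fast nor too slow. The number of iterations was not bounded. Moreover, their termination criterion controls the spread of the eigenphases, and need not single out an eigenvector: The tolerance $10^{-4}$ admits a spread of $0.014$, or about $800$ mean level spacings at their dimension $D = 352716$.

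Polynomial filtering does resolve individual Floquet states of arbitrary systems, but takes on the order of $D$ propagations~\cite{Luitz,Sierant}. Matrix-product methods reach much longer chains~\cite{Sahoo,Mondal}. In particular, Mondal, Schindler, and Bukov have recently computed gapped states of minimal average energy~\cite{Le,Schindler} in driven spin chains~\cite{Mondal}, and Poilblanc has observed that low-lying Floquet states survive the onset of folding~\cite{Poilblanc}; for nonintegrable models these findings rest on numerical evidence. Rigorous prethermalization theorems for bounded interactions~\cite{Mori,Abanin} yield long lifetimes, but no eigenstates. Perturbation theory with small denominators yields eigenstates for almost all frequencies, but requires weak driving~\cite{Duclos}. For a strongly driven Bose-Hubbard chain with $N$ particles we know of no published result which guarantees a low-lying exact Floquet state at frequencies well below the spectral width, which grows as $N^2$.

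In the present paper we lower this threshold from order $N^2$ to order $N$, and give an algorithm with a proven error bound. In the Mott regime it needs a number of propagations which is polynomial in $N$, and hence polylogarithmic in $D$. Several of the ingredients have a history. Truncation of high energies is used in proofs of area laws~\cite{Arad}, and exponential bounds on the occupation numbers in static ground states have been obtained in Ref.~\cite{Kim}. Rubio-Abadal {\em et al.\/} have argued perturbatively that absorption by a one-dimensional Mott insulator is exponentially weak, because many hops are needed to gather particles on one site~\cite{Rubio}. We obtain a nonperturbative form of this argument from the pull-through formula of quantum field theory~\cite{BFS}. The comparison of absorption rates with level spacings underlies the theory of mesoscopic Floquet systems in Ref.~\cite{Morningstar}; here it is made rigorous by an average over the frequency, in the manner of Wegner's estimate~\cite{Wegner}.

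The material is arranged as follows: Section~\ref{S_2} introduces the capped chain and states the main theorem. In Sec.~\ref{S_3} we show that low-lying states hardly feel the cap, and in Sec.~\ref{S_4} we deduce that they match exact Floquet states. The algorithm is formulated in Sec.~\ref{S_5}, and applied to the Mott insulator in Sec.~\ref{S_6}. Pseudoadiabatic following is treated in Sec.~\ref{S_7}, and the scope of the results is discussed in Sec.~\ref{S_8}.

\section{The Floquet picture for a capped interaction}
\label{S_2}

Consider $N \ge 2$ bosons on an open chain of $N$ sites, so that the Hilbert space has dimension $D \le 4^N$. In units in which $\hbar$ and the on-site repulsion $U$ equal one, the Hamiltonian reads
\begin{equation}
H_{\rm lab}(t) = -J\sum_{j=1}^{N-1}\big(a_j^\dagger a_{j+1} + {\rm H.c.}\big) + I + R\cos(\omega t)\,x \; ,
\qquad I = \frac12\sum_j n_j(n_j-1) \; , \qquad x = \sum_j j\,n_j \; ,
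\end{equation}
with $J > 0$. Set $\lambda = R/\omega$ and $\theta = \omega t$. The transformation $\psi_{\rm lab} = \exp(-\ri\lambda x\sin\theta)\psi$, which is the identity at multiples of the period $T = 2\pi/\omega$, leads to
\begin{equation}
H(\theta) = V(\theta) + I \; , \qquad
V(\theta) = \sum_{i,j} h_{ij}(\theta)\, a_i^\dagger a_j
= -J\sum_j\big(\re^{-\ri\lambda\sin\theta}a_j^\dagger a_{j+1} + {\rm H.c.}\big) \; ,
\end{equation}
where $\|V\| \le 2JN$. A bar will indicate the average over $\theta$. The usual effective Hamiltonian is $H_\eff = \bar V + I$, with hopping strength $J{\mathcal J}_0(\lambda)$ given by a Bessel function~\cite{EWH}.

The Floquet functions are the eigenfunctions of the quasienergy operator $K = H + \omega m$, with $m = -\ri\partial_\theta$, on the extended space of $2\pi$-periodic functions~\cite{Sambe}. The scalar product $\lF\cdot|\cdot\rF$ and the norm on that space include the average over $\theta$. Pointwise bounds follow from
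\begin{equation}
\max_\theta\|w(\theta)\|^2 \le \|w\|^2 + 4\pi\|w\|\,\|mw\| \; ,
\label{eq:SOB}
\end{equation}
as obtained by integrating the derivative of $\|w(\theta)\|^2$.

Throughout, $C$ denotes positive constants which depend on $J$ only, and may change from line to line. We consider frequencies
\begin{equation}
\Omega \le \omega \le 2\Omega \; , \qquad \Omega \ge C_0 N \; .
\label{eq:REG}
\end{equation}
The constant $C_0$ also depends on $J$ only. It is chosen last, and so large that the finitely many smallness conditions on $N/\Omega$ used below are met. No restriction is placed on $\lambda$.

We now cap the {\em total\/} interaction energy at $\Lambda = \Omega/8$, writing
\begin{equation}
W = \min(I,\Lambda) \; , \qquad Z = I - W \ge 0 \; , \qquad
H_c = V + W \; , \qquad K_c = H_c + \omega m = K - Z \; .
\end{equation}
This merely changes diagonal matrix elements in the Fock basis. By switching on $V$ continuously one sees that $K_c$ has $D$ eigenvalues in $[-2JN,\Lambda+2JN]$, and that all others are their translates by multiples of $\omega$. We call the former ones {\em central\/}. They can be ordered, $\varepsilon_0 \le \varepsilon_1 \le \ldots$, and have orthonormal eigenfunctions $u_k$. Thus, the capped chain possesses a lowest Floquet state and an excitation gap
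\begin{equation}
\gamma = \varepsilon_1 - \varepsilon_0 \; .
\end{equation}
In contrast, for $\Omega = C_0N$ the number of Brillouin zones covered by the original chain grows in proportion to $N$. The two systems nonetheless share their low-lying Floquet states:

\medskip
{\em Theorem 1:\/} For each $J > 0$ there are constants $C_0, c > 0$ with the following property. Assume Eq.~(\ref{eq:REG}), and put $\eta = \re^{-c\Omega}$. For each $\lambda$ there is a set of ``resonant'' frequencies in $[\Omega,2\Omega]$, of Lebesgue measure at most $\eta^{1/4}$, outside of which the statements below hold for every level $k$ that is low-lying, meaning $\varepsilon_k - \varepsilon_0 \le \sqrt{c\Omega}$.

(i) The operator $K$ has an eigenvalue within $\eta^2$ of $\varepsilon_k$. Let ${\mathcal V}_k$ be spanned by its eigenfunctions with eigenvalues within $\eta\omega$ of $\varepsilon_k$, and ${\mathcal U}_k$ by the $u_l$ with $|\varepsilon_l - \varepsilon_k| < 2\eta\omega$. Then each unit vector in ${\mathcal V}_k$ lies within $\eta^{1/2}$ of ${\mathcal U}_k$.

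(ii) If ${\mathcal U}_k$ is spanned by $u_k$ alone, then ${\mathcal V}_k$ is spanned by a single normalized Floquet function $v_k$ of the original chain, and with a suitable phase
\begin{equation}
\max_\theta\|v_k(\theta) - u_k(\theta)\| \le \eta^{1/2} \; .
\label{eq:MAI}
\end{equation}

\medskip
For $k = 0$ the premise of (ii) only asks for an exponentially small gap, $\gamma \ge 2\eta\omega$. The proof occupies the next two sections.

\section{Suppression of large interaction energies}
\label{S_3}

Diagonal operators are regarded as functions of the configuration $n = (n_1,\ldots,n_N)$. A hop from site $j$ to a neighboring site $i$ carries the factor $\sqrt{(n_i+1)n_j} \le n_i+n_j$, and changes $I$ by at most $n_i+n_j \le N$. Summing over ordered pairs of neighbors, one has
\begin{equation}
\sum (n_i+n_j) \le 4N \; , \qquad \sum (n_i+n_j)^2 \le 8\big(2I(n)+N\big) \; .
\label{eq:SUM}
\end{equation}
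We use these bounds together with Schur's test: A Hermitian or anti-Hermitian matrix $O$ with absolute row sums $r(n)$ obeys $|\langle\psi|O|\psi\rangle| \le \sum_n r(n)|\psi(n)|^2$, and hence $\|O\| \le \max_n r(n)$.

Let $\nu$ be a configuration of $\ell = |\nu| \le N$ particles, which we think of as being held fixed. On the space of the remaining $N-\ell$ particles define $W_\nu(n) = W(n+\nu)$ and $K_\nu = V + W_\nu + \omega m$. The eigenvalues of $\bar V + W$ for $N$ particles are written as $E_0 \le E_1 \le \ldots$; they do not depend on $\omega$.

\medskip
{\em Lemma 1:\/} The ordered central eigenvalues of $K_\nu$ differ from the ordered eigenvalues of $\bar V + W_\nu$ by at most one. In particular, $|\varepsilon_k - E_k| \le 1$.

\medskip
To see this, we perform the first step of the usual high-frequency transformation~\cite{Eckardt}. Let $S(\theta)$ be the primitive of $(V-\bar V)/\omega$ with zero average. This is a hopping operator with amplitudes bounded by $C/\Omega$, so that $\|S\| \le CN/\Omega$. One has the identity
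\begin{equation}
\re^{\ri S}K_\nu\re^{-\ri S} = \bar V + W_\nu + \omega m + B \; , \qquad
B = \int_0^1\!\rd s\;\re^{\ri sS}\,\ri\big[S,\bar V + W_\nu + s(V-\bar V)\big]\,\re^{-\ri sS} \; .
\label{eq:KIC}
\end{equation}
The commutators of $S$ with $V$ and $\bar V$ are one-body operators with norm at most $CN/\Omega$. Row $n$ of $[S,W_\nu]$ vanishes unless $I(n+\nu) \le \Lambda+N$. Applying Eq.~(\ref{eq:SUM}) to $n+\nu$ therefore gives $\|[S,W_\nu]\| \le C$. It follows that $\|B\| \le C$ and $\|B - \ri[S,W_\nu]\| \le CN/\Omega$. Since $\bar S = 0$, this implies $\|\bar B\| \le CN/\Omega$.

Now switch on $B-\bar B$ gradually in Eq.~(\ref{eq:KIC}), and let $w$ be a normalized eigenfunction with central eigenvalue $\varepsilon$ at any stage. On functions with zero average the inverse of $\bar V + W_\nu + \bar B + \omega m - \varepsilon$ is bounded by $2/\Omega$. The oscillating part and the average of the eigenvalue equation thus yield
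\begin{equation}
\|w-\bar w\| \le C/\Omega \; , \qquad
\|(\bar V + W_\nu + \bar B - \varepsilon)\bar w\| \le C/\Omega \; .
\label{eq:AVE}
\end{equation}
Hence $|\lF w|B-\bar B|w\rF| \le C/\Omega$. By the Hellmann-Feynman theorem the central eigenvalues of $K_\nu$ lie within $C/\Omega$ of those of $\bar V + W_\nu + \bar B$, and the bound on $\bar B$ completes the proof. \hfill$\Box$

\medskip
{\em Lemma 2:\/} With $G = \min(I(\nu),\Lambda/2)$ one has
\begin{equation}
\bar V + W_\nu \ge E_0 + G/2 - (J+1)\ell \; .
\end{equation}

For the proof, let $E(M)$ be the ground-state energy of $\bar V + W$ for $M \le N$ particles. A Fock state without double occupancies shows that $E(M) \le 0$. From $I(n+\nu) \ge I(n)+I(\nu)$ one obtains $W_\nu \ge G + \min(I,\Lambda-G) \ge G + (1-G/\Lambda)W$, so that
\begin{equation}
\bar V + W_\nu \ge G + (1-G/\Lambda)\,E(N-\ell) - 2JNG/\Lambda \ge E(N-\ell) + G/2 \; .
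\end{equation}
It remains to show that $E(M+1) \le E(M)+J+1$ for $M < N$. We use the trial states $a_j^\dagger\varphi$, where $\varphi$ is a ground state for $M$ particles. On the $M$-particle space,
\begin{equation}
\sum_j a_ja_j^\dagger = M+N \; , \qquad
\sum_j a_j\bar Va_j^\dagger = (M+N+1)\bar V \; , \qquad
\sum_j a_jWa_j^\dagger \le (M+N+2)W + 2M \; .
\end{equation}
The last relation holds because adding a particle at site $j$ raises $W$ by at most $n_j$, and not at all if $I \ge \Lambda$, while $\sum_j n_j(n_j+1) = 2I+2M$. Since $\langle\varphi|\bar V+2W|\varphi\rangle = 2E(M) - \langle\varphi|\bar V|\varphi\rangle \le 2JM$, the variational principle gives $E(M+1)-E(M) \le 2(J+1)M/(M+N) \le J+1$. \hfill$\Box$

\medskip
Next we need a measure of how many hops it takes to disperse a configuration. Fix an integer $q \ge 18J+10$, put $p = 4q+1$, and define
\begin{equation}
\Phi(\nu) = \max_g\sum_{j\in{\mathbb Z}} g_j(\nu_j-p) \; .
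\end{equation}
Here $\nu_j = 0$ outside the chain, and $g$ runs over the finitely supported sequences of nonnegative integers with $|g_{j+1}-g_j| \le 1$.

\medskip
{\em Lemma 3:\/} (a) One hop changes $\Phi$ by at most one. (b) One has $I(\nu)/(2p) - \ell/2 \le \Phi(\nu) \le \ell^2/(4p)$. (c) If $I(\nu) < q\ell$, one can empty some sites, each holding at most $p$ particles, such that the remaining configuration $\nu'$ satisfies $|\nu'| \le \ell/2$ and $\Phi(\nu') \ge \Phi(\nu)$.

\medskip
Part (a) is immediate from the condition on $g$. For (b), note that the tent $(r-|j-i|)_+$ sums over $j$ to $r^2$. An admissible $g$ with maximum $r$ lies above such a tent, and so contributes at most $r\ell - pr^2 \le \ell^2/(4p)$. Since the contributions are integers, this also shows that the maximum is attained. For the lower bound take for $g$ the pointwise maximum of the tents with heights $r_i = \lfloor\nu_i/(2p)\rfloor$, centered at the sites $i$. Then
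\begin{equation}
\Phi(\nu) \ge \sum_i r_i(\nu_i - pr_i) \ge \frac12\sum_i r_i\nu_i \ge \frac{1}{4p}\sum_i\nu_i^2 - \frac{\ell}{2} \; .
\end{equation}
For (c), let $g$ be optimal, and let $\nu'$ be the restriction of $\nu$ to the support of $g$. Outside the support any single $g_j$ may be raised to one, so that $\nu_j \le p$ there. Comparison with the admissible sequence $(g-1)_+$ shows that the mean occupation on the support, if this is not empty, is at least $p$. The Cauchy-Schwarz inequality then gives $\sum_j\nu_j'^2 \ge p|\nu'|$, and therefore $4q|\nu'| \le 2I(\nu) < 2q\ell$. \hfill$\Box$

\medskip
With $a^\nu = \prod_j a_j^{\nu_j}$ we now introduce a weighted norm on the extended space,
\begin{equation}
\|w\|_* = \max_{0\le|\nu|\le N}\; 2^{\Phi(\nu)}\exp\!\big(-7\sqrt{pN|\nu|}\,\big)\,\|a^\nu w\| \; ,
\label{eq:NOR}
\end{equation}
and fix the scales
\begin{equation}
\Delta = \sqrt{\Omega/(128p)} \; , \qquad \delta = 2^{-\Delta^2} \; , \qquad \eta = \delta^{1/2} \; .
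\end{equation}
This specifies $c = \ln 2/(256p)$ in Theorem~1. By Lemma~1, low-lying levels satisfy $E_k \le E_0+\Delta$. Observe that a fixed power of $\Omega$ or of $\re^N$ is dominated by any fixed power of $1/\eta$ when $C_0$ is large. Finally, let $\chi$ project onto the configurations with $I > \Lambda/2$.

\medskip
{\em Lemma 4:\/} For $|\varepsilon-E_0| \le 3\Delta$ and $w$ in the domain of $m$,
\begin{equation}
\|w\|_* \le \|(K_c-\varepsilon)w\|_* + \delta^{-1}\|w\| \; , \qquad
\|Zw\| \le N^2\|\chi w\| \le \delta^3\|w\|_* \; .
\label{eq:DEC}
\end{equation}

To prove the first inequality for $w \ne 0$, let $\nu$ attain the maximum in Eq.~(\ref{eq:NOR}). There are three cases.

If $\ell < \Delta$, we use $\|a^\nu w\| \le N^{\ell/2}\|w\|$ and $N^{\ell/2} = \ell^{\ell/2}(N/\ell)^{\ell/2} \le 2^{\ell^2/2}\exp(\sqrt{N\ell})$. Together with Lemma~3(b) this gives $\|w\|_* \le 2^{\Delta^2}\|w\|$.

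If $\ell \ge \Delta$ and $I(\nu) < q\ell$, take $\nu'$ from Lemma~3(c), and put $d = \ell-|\nu'|$. The operator $(a^{\nu-\nu'})^\dagger a^{\nu-\nu'}$ is the product of $\nu_j!\binom{n_j}{\nu_j}$ over the emptied sites. It is bounded by
\begin{equation}
p^d\binom{N}{d} \le (\re pN/d)^d \le (\re pN/\ell)^\ell \le \exp\!\big(2\sqrt{pN\ell}\,\big) \; .
\end{equation}
Thus $\|a^\nu w\| \le \exp(\sqrt{pN\ell})\|a^{\nu'}w\|$. Since $7(1-2^{-1/2}) > 2$, the weight of $\nu'$ in Eq.~(\ref{eq:NOR}) exceeds that of $\nu$ by more than the factor $\exp(2\sqrt{pN\ell})$. This contradicts the choice of $\nu$, so that this case does not occur.

If $\ell \ge \Delta$ and $I(\nu) \ge q\ell$, we pull $a^\nu$ through $K_c$, obtaining
\begin{equation}
(K_\nu-\varepsilon)\,a^\nu w = a^\nu(K_c-\varepsilon)w - \sum_{i,j}\nu_i\,h_{ij}\,a^{\nu-e_i+e_j}w \; ,
\label{eq:PUL}
\end{equation}
where $e_i$ denotes one particle at site $i$. Here $G \ge q\ell$, because $\Lambda/2 \ge qN$. By Lemmas~1 and~2 the central eigenvalues of $K_\nu$ exceed $\varepsilon$ by at least $q\ell/2 - (J+1)\ell - 1 - 3\Delta \ge 8J\ell+1$. Those of the lower zones lie more than $\Omega/2 \ge 8JN+1$ below $\varepsilon$. The norm of the left-hand side of Eq.~(\ref{eq:PUL}) therefore is at least $(8J\ell+1)\|a^\nu w\|$. Multiplying by the weight of $\nu$, and using Lemma~3(a) together with $\sum_{i,j}\nu_i|h_{ij}| \le 2J\ell$, one finds
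\begin{equation}
(8J\ell+1)\|w\|_* \le \|(K_c-\varepsilon)w\|_* + 4J\ell\,\|w\|_* \; ,
\end{equation}
which settles this case.

For the second part of Eq.~(\ref{eq:DEC}), let $n$ be a configuration of all $N$ particles with $I(n) > \Lambda/2$. The component of $w$ along $n$ has norm at most $\|a^nw\|$, and Lemma~3(b) gives $\Phi(n) \ge 4\Delta^2-N/2$. Summing the squares of at most $4^N$ such components yields $\|\chi w\| \le 2^{3N/2}\exp(7\sqrt p\,N)\,\delta^4\|w\|_*$. The claim follows for large $C_0$, since $Z = Z\chi$ and $\|Z\| \le N^2$. \hfill$\Box$

\medskip
Let $P$ be the spectral projector of $K_c$ for the interval $|\varepsilon-E_0| \le 3\Delta$, and $Q = 1-P$. Each $u_k$ in the range of $P$ has $\|u_k\|_* \le \delta^{-1}$, so that
\begin{equation}
\|Zu_k\| \le \delta^2 \; , \qquad \|ZP\| \le \sqrt D\,\delta^2 \le \delta \; .
\label{eq:RES}
\end{equation}
The commutation leading to Eq.~(\ref{eq:PUL}) also shows that
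\begin{equation}
\|Ow\|_* \le 6sN\|w\|_* \; , \qquad \|xw\|_* \le N^2\|w\|_*
\label{eq:BND}
\end{equation}
for any nearest-neighbor hopping operator $O(\theta)$ with amplitudes bounded by $s$. Since the size of the hopping amplitudes has entered only through $|h_{ij}| \le J$, all results of this section remain valid when $V$ is replaced by $\bar V$.

\section{From capped to exact Floquet states}
\label{S_4}

A small residual~(\ref{eq:RES}) does not yet make $u_k$ resemble an eigenfunction of $K$, because folded levels may come arbitrarily close to $\varepsilon_k$. We first show that every such intruder carries a large interaction energy.

\medskip
{\em Lemma 5:\/} If $|\varepsilon-E_0| \le 2\Delta$ and $w = Qw$ lies in the domain of $m$, then
\begin{equation}
\lF w|Z|w\rF \ge \frac{\Omega}{2}\Big(\|w\|^2 - \|(K-\varepsilon)w\|^2\Big) \; .
\label{eq:TRA}
\end{equation}

For the proof put $Y = Z^{1/2}$. A hop between sites $i$ and $j$ changes $Y$ by at most $(n_i+n_j)^{1/2}$, and also by at most $(n_i+n_j)/Y(n)$. For $I(n) \le 2\Lambda$ the first bound, Eq.~(\ref{eq:SUM}), and the Cauchy-Schwarz inequality limit the row sum of $[V,Y]$ to $C\sqrt{N\Omega}$. For $I(n) > 2\Lambda$ one has $Y^2 \ge I/2$, and the second bound limits it to $C\sqrt{I(n)} \le CN$. Hence $[K_c,Y] = [V,Y]$ has norm at most $C\sqrt{N\Omega}$.

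Let $P_-$ project onto the zones of $K_c$ below the central one, and $P_+ = 1-P_-$. These two parts of the spectrum are more than $\Omega/2$ apart. The representation
\begin{equation}
P_+YP_- = \int_0^\infty\!\rd s\;\re^{-sK_c}P_+[K_c,Y]P_-\re^{sK_c}
\end{equation}
thus gives $\|[P_+,Y]\| = \|P_+YP_-\| \le C\sqrt{N/\Omega}$.

Suppose that Eq.~(\ref{eq:TRA}) fails for a normalized $w$. Then $\|(K-\varepsilon)w\| \le 1$ and $\|Yw\|^2 \le \Omega/2$. Write $w_\pm = P_\pm w$ and $\kappa_\pm = \pm\lF w_\pm|K_c-\varepsilon|w_\pm\rF$. Because $Pw = 0$ and $\varepsilon_0 \ge E_0-1$,
\begin{equation}
\kappa_+ \ge \Delta\|w_+\|^2 \; , \qquad \kappa_- \ge \tfrac34\Omega\|w_-\|^2 \; .
\end{equation}
From the identity
\begin{equation}
\lF w_+|K-\varepsilon|w\rF = \kappa_+ + \|P_+Yw\|^2 + \lF w|[P_+,Y]Y|w\rF
\end{equation}
one obtains $\kappa_+ \le 1 + C\sqrt N \le \Delta/10$. Consequently $\|w_-\|^2 \ge 9/10$, and $\kappa_- \ge 27\Omega/40$. On the other hand, $\lF w|K-\varepsilon|w\rF = \kappa_+ - \kappa_- + \|Yw\|^2$ implies $\kappa_- \le \Omega/2 + \Delta/10 + 1$, a contradiction. \hfill$\Box$

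\medskip
Owing to their large energy the intruders sweep quickly past $\varepsilon_k$ when the frequency is varied, and this leads to the proof of Theorem~1. We take $\tau = 1/\omega$ as the parameter, and consider
\begin{equation}
A = \tau K = \tau H + m \; , \qquad A_c = \tau H_c + m \; .
\end{equation}
Both are self-adjoint analytic families with compact resolvent, so that their eigenvalues and orthonormal eigenfunctions can be chosen analytic in $\tau$~\cite{Kato}. A branch $\alpha(\tau)$ of $A$ with eigenfunction $v$ has the slope $\alpha' = \lF v|H|v\rF$.

Fix $k$ with $E_k \le E_0+\Delta$. The function $\xi(\tau) = \tau\varepsilon_k$ is Lipschitz continuous, with $|\xi'| \le \|H_c\| \le \Lambda+2JN$. Let $f$ be a fixed smooth bump, $0 \le f \le 1$, rescaled such that it equals one on $[-\eta,\eta]$ and vanishes outside $(-2\eta,2\eta)$. The operators
\begin{equation}
F = f(A-\xi) \; , \qquad F_c = f(A_c-\xi)
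\end{equation}
have rank at most $D$, and $F_c = PF_cP$. Duhamel's formula and Eq.~(\ref{eq:RES}) give $\|(\re^{\ri sA}-\re^{\ri sA_c})P\| \le |s|\delta$. Integrating against the Fourier transform of $f$, one finds $\|(F-F_c)P\| \le C\delta/\eta = C\eta$, and therefore
\begin{equation}
\|F - F_c - QFQ\| \le C\eta \; .
\label{eq:SPL}
\end{equation}

Now $\Tr[F(H-\xi')]$ is the sum of $f(\alpha-\xi)(\alpha-\xi)'$ over all branches. Each term is a total derivative, and its integral over $1/(2\Omega) \le \tau \le 1/\Omega$ is at most $\int f \le 4\eta$ in modulus. At $\tau = 0$ there are $D$ branches starting from each integer, and each moves by at most $\|H\|/\Omega$. Hence no more than $\Omega D$ of them contribute. The same holds for $\Tr[F_c(H_c-\xi')]$, which differs from $\Tr[F_c(H-\xi')]$ by at most $D\delta$. The operator in Eq.~(\ref{eq:SPL}) has rank at most $3D$, and $\|H-\xi'\| \le \Omega^2$. Subtracting the two traces thus yields
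\begin{equation}
\int\!\rd\tau\;\Tr\big[QFQ\,(H-\xi')\big] \le C\Omega D\eta \; .
\label{eq:UPP}
\end{equation}

To bound the integrand from below, let $v$ be a normalized eigenfunction of $K$ which contributes to $F$. Its eigenvalue $\varepsilon$ satisfies $|\varepsilon-E_0| \le 2\Delta$, and $(K-\varepsilon)Qv = -[Z,P]v$ has norm at most $2\delta$. Moreover, $H-\xi' \ge Z-\Omega/4$. Applying Lemma~5 to each $Qv$ and summing with the weights $f$, one obtains
\begin{equation}
\Tr\big[QFQ\,(H-\xi')\big] \ge \frac{\Omega}{4}\Tr[QFQ] - 2\Omega D\delta^2 \; .
\label{eq:LOW}
\end{equation}
The positive operator $QFQ$ is bounded by its trace, and $|\rd\omega| \le 4\Omega^2|\rd\tau|$. Equations~(\ref{eq:SPL})--(\ref{eq:LOW}) therefore combine to
\begin{equation}
\int_\Omega^{2\Omega}\!\rd\omega\;\|F-F_c\| \le C\Omega^2D\eta \; .
\end{equation}
Call $\omega$ resonant if $\|F-F_c\| > \eta^{1/2}$ for one of the at most $D$ levels considered. By Markov's inequality these frequencies have measure at most $C\Omega^2D^2\eta^{1/2} \le \eta^{1/4}$.

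Let $\omega$ be nonresonant. Since $\|(K-\varepsilon_k)u_k\| \le \delta = \eta^2$, there is an eigenvalue of $K$ within $\eta^2$ of $\varepsilon_k$. A unit vector $v \in {\mathcal V}_k$ obeys $Fv = v$, so that $\|v-F_cv\| \le \eta^{1/2}$ with $F_cv \in {\mathcal U}_k$. This proves (i). It also shows that $F_c$ is injective on ${\mathcal V}_k$, whence $\dim{\mathcal V}_k = 1$ under the premise of (ii). The component of $u_k$ orthogonal to ${\mathcal V}_k$ has norm at most $\delta/(\eta\omega)$, giving $\|v_k-u_k\| \le 2\eta/\omega$ for a suitable phase. The eigenvalue equations imply $\|m(v_k-u_k)\| \le 2N$, and Eq.~(\ref{eq:MAI}) follows from Eq.~(\ref{eq:SOB}). \hfill$\Box$

\medskip
The theorem also covers scans of the amplitude at fixed frequency. By Fubini's theorem the resonant amplitudes fill at most the fraction $\eta^{1/8}$ of a given interval $[0,\lambda_{\max}]$, unless $\omega$ belongs to a set of measure at most $\eta^{1/8}$.

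\section{Iterative computation and following of Floquet states}
\label{S_5}

Let $U_c$ be the one-cycle evolution operator of the capped chain. The Hermitian operator
\begin{equation}
X = \frac{\ri}{2}\big(U_c - U_c^\dagger\big)
\end{equation}
has the eigenvectors $u_k(0)$ and the eigenvalues $y_k = \sin(\varepsilon_kT)$. All phases $\varepsilon_kT$ lie in $[-\pi/3,\pi/3]$. Hence the $y_k$ are ordered like the $\varepsilon_k$, and $y_1-y_0 \ge \gamma T/2$. The desired state can therefore be found by Lanczos iteration:

{\em Step 1:\/} Replace $I$ by $W$ in the routine used for time propagation, and choose a normalized seed $\psi$.

{\em Step 2:\/} Apply $X$ to the latest vector, by propagating that vector once forward and once backward over one period. Orthogonalize the result against the two latest vectors, and normalize it. Repeat until $X$ has been reduced to a tridiagonal matrix on the span of $\psi, X\psi,\ldots,X^M\psi$.

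{\em Step 3:\/} Return the unit vector $\psi_M$ in this span which belongs to the lowest eigenvalue of the tridiagonal matrix.

\medskip
{\em Theorem 2:\/} Assume Eq.~(\ref{eq:REG}), let $\omega$ be nonresonant, and let $\gamma \ge 2\eta\omega$. If the seed has the overlap $\sigma = |\langle u_0(0)|\psi\rangle| > 0$, then in exact arithmetic at most $2(M+1)$ propagations produce a vector which, up to a phase, satisfies
\begin{equation}
\|\psi_M - v_0(0)\| \le \frac{3}{\sigma}\sqrt{\frac{\omega}{\gamma}}\,
\exp\!\Big(-M\sqrt{\gamma/\omega}\Big) + \eta^{1/2} \; .
\label{eq:ALG}
\end{equation}
A seed drawn uniformly from the unit sphere has $\sigma \ge 4^{-N}$ with probability at least $1-4^{-N}$. The lowest capped state for a neighboring amplitude $\lambda'$ has $\sigma^2 \ge 1/2$ if $|\lambda-\lambda'| \le \gamma/(16JN)$.

\medskip
We use the Kaniel-Paige-Saad bound~\cite{Saad}. It states that $\rho = \langle\psi_M|X|\psi_M\rangle$ obeys
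\begin{equation}
\rho - y_0 \le \frac{y_{\max}-y_0}{\sigma^2\,{\mathcal T}_M(1+2g)^2}
\qquad\text{for}\quad 0 < g \le \frac{y_1-y_0}{y_{\max}-y_1} \; ,
\end{equation}
where ${\mathcal T}_M$ is the Chebyshev polynomial. Since $y_{\max}-y_0 \le \sqrt3$, one may take $g = \gamma/\omega \le 1$, and then ${\mathcal T}_M(1+2g) \ge (1+2\sqrt g)^M/2 \ge \exp(M\sqrt g)/2$. The squared distance of $\psi_M$ from $u_0(0)$, with optimal phase, is at most $2(\rho-y_0)/(y_1-y_0)$. Together with Eq.~(\ref{eq:MAI}) this gives Eq.~(\ref{eq:ALG}).

For a random seed the event $\sigma^2 < s$ has probability $1-(1-s)^{D-1} \le Ds$; put $s = 16^{-N}$. Finally, $\|\partial_\lambda V\| \le 2JN$, so that a change of the amplitude alters $X$ by at most $2JNT|\lambda-\lambda'|$. The expectation value of the new $X$ in the old state exceeds the new $y_0$ by at most twice this amount, giving $1-\sigma^2 \le 8JN|\lambda-\lambda'|/\gamma$. \hfill$\Box$

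\medskip
Neither the number of iterations nor the admissible stepsize involves the quasienergy spacing of the original chain. Since the iteration sees only the capped chain, following may also proceed straight across resonant amplitudes.

\section{Application: The driving-induced Mott insulator}
\label{S_6}

It remains to relate these states to the effective Hamiltonian. Let $E_k^\eff$ be its ordered eigenvalues, and $\gamma_\eff = E_1^\eff-E_0^\eff$.

\medskip
{\em Lemma 6:\/} For every low-lying level,
\begin{equation}
|\varepsilon_k - E_k^\eff| \le C/\Omega \; , \qquad
\big|\lF u_k|H_\eff|u_k\rF - E_k^\eff\big| \le CN/\Omega \; .
\label{eq:EFF}
\end{equation}
In particular, $\gamma \ge \min(\gamma_\eff,1) - C/\Omega$.

\medskip
To show this, let $\Pi$ project onto the eigenvectors of $\bar V+W$ with energies up to $E_0+3\Delta$. Equation~(\ref{eq:RES}), with $\bar V$ in place of $V$, gives $\|Z\Pi\| \le \delta$. The min-max principle then implies $E_k \le E_k^\eff \le E_k+\delta$.

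Next, expand the operator $B$ of Eq.~(\ref{eq:KIC}), with $\nu = 0$, one step further:
\begin{equation}
B = \ri[S,\bar V+W] + \frac{\ri}{2}[S,V-\bar V]
- \int_0^1\!\rd s\,(1-s)\,\re^{\ri sS}[S,[S,W]]\,\re^{-\ri sS} + O(N/\Omega^2) \; ,
\end{equation}
where the remainder stems from double commutators of one-body operators. The first term has zero average. So has the second, because $V$ is even and $S$ is odd under $\theta\to\pi-\theta$.

On configurations with $I \le \Lambda/2$ the operator $[S,[S,W]]$ acts like $[S,[S,I]]$. The latter is a two-body operator of finite range with coefficients $O(\Omega^{-2})$, so that its row and column sums are at most $C(I+N)/\Omega^2$. It changes $I$ by at most $2N$, and Schur's test gives $\|[S,[S,W]](1-\chi)\| \le C/\Omega$. Without this restriction one still has $\|[S,[S,W]]\| \le 1$. For a unit vector $\varphi = \Pi\varphi$, Eqs.~(\ref{eq:DEC}) and~(\ref{eq:BND}) yield $\|\re^{-\ri sS}\varphi\|_* \le 2\sqrt D/\delta$, and hence $\|\chi\re^{-\ri sS}\varphi\| \le \delta$. Altogether, $\|\bar B\Pi\| \le C/\Omega$.

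Up to an error $C/\Omega$ one may thus replace $\bar B$ by $(1-\Pi)\bar B(1-\Pi)$. Adding this operator, which has norm at most one, leaves the part of the spectrum of $\bar V+W$ below $E_0+2\Delta$ unchanged. The proof of Lemma~1 now gives $|\varepsilon_k-E_k| \le C/\Omega$, and with it the first bound~(\ref{eq:EFF}).

For the second bound put $w = \re^{\ri S}u_k$. Then
\begin{equation}
\lF u_k|\bar V+W-\varepsilon_k|u_k\rF
= \lF w|\bar V+W-\varepsilon_k|w\rF + \lF w|\ri[S,W]|w\rF + O(N/\Omega) \; .
\end{equation}
Split $w$ into $\bar w$ and $w-\bar w$, and use Eq.~(\ref{eq:AVE}). The first term on the right is $O(N/\Omega)$, and the second is $O(1/\Omega)$ because $\bar S = 0$. The contribution of $Z$ is at most $\delta^2$. The statement on $\gamma$ follows from Eq.~(\ref{eq:EFF}) if the level $k = 1$ is low-lying; otherwise $\gamma > \sqrt{c\Omega} \ge 1$. \hfill$\Box$

\medskip
In the Mott regime the gap $\gamma_\eff$ is under rigorous control. Del Vecchio {\em et al.}~\cite{DFPR} consider open chains whose on-site Hamiltonians are nonnegative, with a simple eigenvalue zero and a gap of at least one. They prove that nearest-neighbor terms which are form-bounded by the adjacent on-site terms plus one leave a unique ground state with a gap of at least $1/2$, provided the coupling constant lies below a threshold that does not depend on the length. We apply this to the on-site terms $(n_j-1)^2$, which add up to $2I$ at unit filling. The hopping term of a bond is bounded by $n_j+n_{j+1} \le (n_j-1)^2+(n_{j+1}-1)^2+2$, and by continuity in the coupling the unique ground state contains $N$ particles. Hence there is an absolute constant $J_* > 0$ such that $\gamma_\eff \ge 1/4$ whenever
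\begin{equation}
|J{\mathcal J}_0(\lambda)| \le J_* \; .
\label{eq:MOT}
\end{equation}
However large $J$ may be, this condition is met on intervals around the zeros of ${\mathcal J}_0$.

\medskip
{\em Corollary:\/} Assume Eqs.~(\ref{eq:REG}) and~(\ref{eq:MOT}), and let $\omega$ be nonresonant. Then $\gamma \ge 1/8$, and the exact Floquet function $v_0$ has the following properties.

(a) Its cycle-averaged fidelity with the Mott ground state $\varphi_0$ of $H_\eff$ is at least $1-CN/\Omega$.

(b) Its average energy $\lF v_0|H|v_0\rF$ lies at least $1/8$ below that of every other Floquet state.

(c) For $\Omega = C_0N$, the vector $v_0(0)$ is obtained to the exponentially small error $2\eta^{1/2}$ with $O(N^{3/2})$ propagations from a random seed, with probability at least $1-4^{-N}$. One following step to a tolerance $\zeta \ge 2\eta^{1/2}$ takes $O(\sqrt N\ln(N/\zeta))$ propagations.

\medskip
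The bound on $\gamma$ follows from Lemma~6, and (c) from Theorem~2. For a normalized exact Floquet function $v$ put $h(v) = \lF v|H_\eff-E_0^\eff|v\rF$. Equations~(\ref{eq:MAI}) and~(\ref{eq:EFF}) give $h(v_0) \le CN/\Omega$, which implies (a) because $\gamma_\eff \ge 1/4$. The other Floquet states are orthogonal to $v_0(\theta)$ at each $\theta$. Their averaged fidelity with $\varphi_0$ therefore is at most $CN/\Omega$, so that $h(v) \ge 1/4-CN/\Omega$. Finally, $\lF v|[K,S]|v\rF = 0$ means that $\lF v|V-\bar V|v\rF = -\ri\lF v|[H,S]|v\rF$. By Eq.~(\ref{eq:SUM}) and Schur's test, together with $\lF v|I|v\rF \le h(v)+2JN$,
\begin{equation}
\big|\lF v|H|v\rF - E_0^\eff - h(v)\big| \le C\big(h(v)+N\big)/\Omega \; ,
\end{equation}
and (b) follows. \hfill$\Box$

\medskip
In the frame used here, the driving-induced Mott insulator thus is a gapped Floquet ground state in the sense of Refs.~\cite{Le,Schindler,Mondal}.

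\section{The window for pseudoadiabatic following}
\label{S_7}

A window of favorable turn-on times has been predicted with adiabatic perturbation theory and high-frequency expansions~\cite{Weinberg,Ho}, and has been seen numerically for the present model~\cite{KH}. The capped chain allows one to establish this window with an exact Floquet state as the target.

\medskip
{\em Theorem 3:\/} Assume Eq.~(\ref{eq:REG}). Let $\lambda(s)$ be twice continuously differentiable on $[0,1]$, with $\lambda(0) = 0$ and $|\lambda'|,|\lambda''| \le b$ for some $b \ge 1$. Suppose that $\gamma \ge \gamma_*$ along this path, where $2\eta\omega \le \gamma_* \le 1$, and that $\omega$ is nonresonant for $\lambda(1)$. Start from the ground state of the undriven chain, and apply the amplitude $R(t) = \omega\lambda(t/t_r)$, where $t_r$ is a multiple of $T$. Then the solution of the original Schr\"odinger equation satisfies, up to a phase,
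\begin{equation}
\|\psi(t_r) - v_0(0)\| \le C\left(\frac{\mu^3}{t_r} + \eta\,t_r\right) + \eta^{1/2} \; ,
\qquad \mu = \frac{bN^2}{\gamma_*} \; ,
\label{eq:ADI}
\end{equation}
with $v_0$ taken at $\lambda(1)$. If the amplitude is then kept constant, the same bound holds at all later multiples of $T$.

\medskip
For the proof we may assume $t_r \ge \mu^3$, the claim being trivial otherwise. With a varying amplitude the transformation of Sec.~\ref{S_2} leaves the additional term $-\dot\lambda\,x\sin\theta$ in the Hamiltonian. On functions of $\theta = \omega t$ and $s = t/t_r$ the Schr\"odinger operator therefore acts as $K+L/t_r$, where
\begin{equation}
L = -\ri\partial_s - \lambda'(s)\,x\sin\theta \; .
\end{equation}
Choose the phase of $u = u_0$ along the path such that $\lF u|Lu\rF = 0$. Let ${\mathcal G}$ be the reduced resolvent of $K_c$ at $\varepsilon_0$, and put $w = -{\mathcal G}Lu$. Then
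\begin{equation}
\left(K-\varepsilon_0+\frac{L}{t_r}\right)\left(u+\frac{w}{t_r}\right)
= Zu + \frac{Zw}{t_r} + \frac{Lw}{t_r^2} \; .
\label{eq:ANS}
\end{equation}

One has $\|{\mathcal G}\| \le 1/\gamma_*$, $\|\partial_sV\| \le CbN$, and $\|\partial_s^2V\| \le Cb^2N$. First-order perturbation theory gives $\|\partial_s{\mathcal G}\| \le CbN/\gamma_*^2$ and
\begin{equation}
\partial_su = -{\mathcal G}(\partial_sV)u + \ri\lambda'\lF u|x\sin\theta|u\rF\,u \; .
\end{equation}
Hence $\|\partial_su\| \le C\mu$, $\|\partial_s^2u\| \le C\mu^2$, $\|w\| \le C\mu^2$, and $\|Lw\| \le C\mu^3$. Any function $\phi$ in the domain of $m$ obeys $\|m\phi\| \le \|\phi\| + \|(K_c-\varepsilon_0)\phi\|/\Omega$. Applied to $w$ and $\partial_sw$, this shows that $mw$ and $mLw$ satisfy the same bounds as $w$ and $Lw$. By Eq.~(\ref{eq:SOB}) these bounds then hold pointwise in $\theta$.

The terms containing $Z$ are estimated by using Lemma~4 three times. First, $\|u\|_* \le 1/\delta$. Next, the equation $(K_c-\varepsilon_0)\partial_su = -(\partial_sV-\partial_s\varepsilon_0)u$ and Eq.~(\ref{eq:BND}) give $\|\partial_su\|_* \le C\mu/\delta$, and so $\|Lu\|_* \le C\mu/\delta$. Finally, $(K_c-\varepsilon_0)w = -Lu$ gives $\|w\|_* \le C\mu^2/\delta$. Therefore $\|Zu\| \le \delta^2$ and $\|Zw\| \le C\mu^2\delta^2$. Since $Z$ commutes with $m$ and $\|Z\| \le N^2$, Eq.~(\ref{eq:SOB}) yields the pointwise bounds $\|Zu(\theta)\| \le \eta$ and $\|Zw(\theta)\| \le \mu^2\eta$.

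The time integral of the norm of the right-hand side of Eq.~(\ref{eq:ANS}) thus is at most $2\eta t_r + C\mu^3/t_r$. By Duhamel's formula this bounds the error accumulated by the approximate solution $(u+w/t_r)\exp(-\ri\int\rd t\,\varepsilon_0)$. Omitting $w/t_r$ at both ends costs $C\mu^2/t_r$. At $s = 0$ the function $u$ does not depend on $\theta$, and $\|(H-\varepsilon_0)u\| \le \delta^2$, while all excited energies of $H$ are at least $\varepsilon_1$. Hence $u$ lies within $2\delta^2/\gamma_* \le \eta t_r$ of the true initial state. At $s = 1$ we invoke Eq.~(\ref{eq:MAI}), arriving at Eq.~(\ref{eq:ADI}). The last assertion holds because $v_0(0)$ is an exact eigenvector of the one-cycle evolution operator. \hfill$\Box$

\medskip
The window therefore contains the range $\mu^3 \ll t_r \ll \re^{c\Omega}$, and resonances have to be avoided only at the final amplitude. By Lemma~6 the gap condition reduces to one on undriven chains. It holds with $\gamma_* = 1/8$ for every path if $J \le J_*$. For a path which starts in the superfluid regime one expects $\gamma_\eff \ge g/N$ with some constant $0 < g \le 1$. We do not prove this; if it holds, one may take $\gamma_* = g/(2N)$ for sufficiently large $\Omega/N$.

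\section{Conclusions}
\label{S_8}

Capping the interaction energy removes the folding of the quasienergy spectrum of a driven Bose-Hubbard chain, while leaving its low-lying Floquet states intact up to exponentially small errors. This holds at all but exponentially rare frequencies above a threshold which is linear in the particle number. The resulting algorithm shares the modest requirements of the scheme of Ref.~\cite{KH}, since it only propagates vectors over single periods. In addition, it comes with a bound on the distance of its output from an exact Floquet state, a bound on the number of iterations, and a safe stepsize for following. The same estimates turn pseudoadiabatic following into a theorem.

These results have definite limits. Each propagation still acts on a vector of length $D$, so that the total effort is $D$ times a polynomial in $N$. The constant $C_0$ provided by our estimates is very large, and the theorems should be read as statements about scaling. In particular, they do not certify the computation with $N = 11$ and $\hbar\omega/U = 14/3$ in Ref.~\cite{KH}. For any parameters, though, the residual of a capped Floquet function in the original problem equals $\|Zu_k\|$, and can be monitored directly.

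We have not shown that the linear threshold is necessary. Heuristically, it marks the point at which an absorption rate decreasing exponentially with $\omega$ falls below a level spacing decreasing exponentially with $N$~\cite{Morningstar}. Whether exact low-lying Floquet states persist at fixed frequency in arbitrarily long chains, as proposed for spin systems in Ref.~\cite{Mondal}, is not decided by the present arguments.

\end{document}
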